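\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title[Eisenstein congruences]{Eisenstein congruences for the partition function\\ modulo every prime $\ell\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Atkin discovered that, modulo $5$, $7$, and $13$, the partition numbers in certain arithmetic progressions are the coefficients of a Hecke eigenform. For any other prime $\ell\geq 5$ the same statement is false. We prove that it becomes true, for every $\ell\geq5$, on a suitable union of subprogressions, and that the resulting eigenform can be taken to be nonzero and to have the eigenvalues of an Eisenstein series. As a consequence, along infinitely many quadratic progressions, $p(n)$ is given modulo $\ell$ by a closed formula in Hurwitz class numbers and is not identically zero.

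\section{Introduction and statement of results}\label{intro}

Let $p(n)$ denote the partition function. Ramanujan's congruences say that $\ell\mid p(n)$ whenever $\ell\in\{5,7,11\}$ divides $24n-1$. By work of I. Kiming and J. Olsson \cite{KO92} and of S. Ahlgren and M. Boylan \cite{AB03}, no other prime admits a congruence of this shape. On the other hand, K. Ono \cite{Ono00} showed that every prime $\ell\geq5$ divides $p(n)$ throughout some sparser arithmetic progression. Restrictions on the progressions that can occur are given in \cite{Rad12,GJ21,ABR23}.

There is a second phenomenon special to small primes, which gives information about nonzero values as well. Set $a(n):=p\left(\frac{n+1}{24}\right)$, where $p$ is taken to vanish off the nonnegative integers. For $\ell\in\{5,7,13\}$ and every prime $s\nmid 6\ell$, A. O. L. Atkin \cite{Atk68} proved that there is a constant $\gamma_s$ such that
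\begin{equation}\label{atkin}
s^3a(s^2n)+\leg{-3n}{s}s\,a(n)+a(n/s^2)\equiv\gamma_s\,a(n)\pmod\ell\qquad\text{whenever }\leg{-n}{\ell}=-1.
\end{equation}
For the remaining primes $\ell$ this fails (see Proposition \ref{onlythree}). One then works with many Galois representations at once and obtains information for those $s$ which satisfy a Chebotarev condition. In this way Ahlgren, P. Allen, and S. Tang \cite{AAT22} found congruences like Atkin's, and D. Choi \cite{Cho26} recently proved Newman's conjecture for all moduli coprime to $6$.

Here we show that \eqref{atkin} persists for every $\ell\geq 5$ on a set of positive density, with explicit constants and for all but finitely many $s$. Call $(k,\A)$ an \emph{admissible pair} if $k$ is a positive integer coprime to $6\ell$ and
\[
\A=\left\{n>0:\ n\equiv23\!\!\pmod{24},\ \leg{-n}{\ell}=-1,\ \leg{-n}{s}=\epsilon_s\text{ for all primes }s\mid k\right\}
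\]
for some signs $\epsilon_s\in\{\pm1\}$. Thus $\A$ is a nonempty union of residue classes modulo $24\ell k$.

\begin{theorem}\label{mainthm}
Let $\ell\geq5$ be prime. There is an admissible pair $(k,\A)$ for which the numbers
\[
b(n):=p\left(\frac{k^2n+1}{24}\right)\quad(n\in\A),\qquad b(n):=0\quad(n\notin\A),
\]
have the following properties.
\begin{enumerate}
\item For every prime $s\nmid 6\ell k$ and every $n\in\A$,
\[
s^3b(s^2n)+\leg{-3n}{s}s\,b(n)+b(n/s^2)\equiv\leg{3}{s}(s^2+s)\,b(n)\pmod\ell.
\]
\item There are infinitely many squarefree $D\in\A$ with $\ell\nmid b(D)$.
\end{enumerate}
\end{theorem}

The content of the theorem is that (1) and (2) hold together. The method of \cite{Ono00} gives pairs for which $b(n)$ vanishes identically modulo $\ell$, and for those (1) is vacuous.

Let $H$ be the Hurwitz class number and $\sigma$ the sum of divisors function. Recall that for a fundamental discriminant $-D<0$ we have
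\[
\frac{H(Dm^2)}{H(D)}=\prod_{s^e\parallel m}\left(\sigma(s^e)-\leg{-D}{s}\sigma(s^{e-1})\right).
\]

\begin{corollary}\label{classnumbers}
Let $\ell$ and $(k,\A)$ be as in Theorem \ref{mainthm}. For every squarefree $D\in\A$ and every $m\geq1$ coprime to $6\ell k$,
\[
p\left(\frac{Dk^2m^2+1}{24}\right)\equiv\leg{12}{m}\frac1{m^2}\cdot\frac{H(Dm^2)}{H(D)}\cdot p\left(\frac{Dk^2+1}{24}\right)\pmod\ell.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{classnumbers}]
We use only part (1) of the theorem. Let $s\nmid6\ell k$ be prime, let $n\in\A$ with $s^2\nmid n$, and put $x_e:=\leg{12}{s}^es^{2e}b(s^{2e}n)$. Then
\[
x_1\equiv\left(1+s-\leg{-n}{s}\right)x_0,\qquad x_{e+1}\equiv(1+s)x_e-sx_{e-1}\pmod\ell\quad(e\geq1).
\]
Hence $x_e\equiv\bigl(\sigma(s^e)-\leg{-n}{s}\sigma(s^{e-1})\bigr)x_0$ for $e\geq 1$. Now apply this to the primes dividing $m$ in turn.
\end{proof}

\begin{example}
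For $\ell=13$ we may take $k=1$, by Proposition \ref{onlythree}. Let $D=47$, so that $b(D)=p(2)=2$. The prime $5$ is inert in $\Q(\sqrt{-47})$ and the prime $7$ splits, so the corollary gives
\[
p(49)\equiv-\tfrac{7}{25}\cdot2\equiv1,\qquad p(96)\equiv-\tfrac7{49}\cdot2\equiv9\pmod{13}.
\]
This agrees with $p(49)=173525$ and $p(96)=118114304$.
\end{example}

The proof of Theorem \ref{mainthm} has two parts. We first show that the eigenvalues $1+s$ occur in the Hecke module generated by the partition numbers with $\leg{-n}{\ell}=-1$, whatever the prime $\ell$. To do so we combine a filtration argument of the kind used by Kiming and Olsson with a pairing between $1/\eta$ and the derivative of $\eta$. We then remove the rest of the module, including its nilpotent part, using only operators that pick out individual coefficients. The use of the Chebotarev density theorem to produce such operators goes back to J.-P. Serre and Ono, and the operators themselves appear in \cite{Cho26}. The new point in this step is that they can be chosen to preserve one prescribed eigenvector.

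The paper is arranged as follows. Section \ref{prelim} collects the facts we need about Hecke operators and Galois representations. Section \ref{quotient} contains the first part of the proof, and Section \ref{proof} the second. In Section \ref{apps} we derive explicit congruences and incongruences, and in Section \ref{conc} we discuss what remains open.

\section{Preliminaries}\label{prelim}

See \cite{Ono04} for background on modular forms. Fix a prime $\ell\geq5$, and let $s$ always denote a prime not dividing $6\ell$. Put $q:=e^{2\pi i\tau}$, $\chi:=\leg{12}{\cdot}$, and
\[
f:=\frac1{\eta(24\tau)}=\sum_{n\geq-1}a(n)q^n.
\]
For a Laurent series $F=\sum c(n)q^n$ over $\Z_{(\ell)}$ or $\F_\ell$, define
\[
F^-:=\sum_{\leg{-n}{\ell}=-1}c(n)q^n
\]
and
\begin{equation}\label{hecke}
F|T_s:=\sum_n\left(\chi(s)s^2c(s^2n)+\leg{-n}{s}c(n)+\chi(s)s^{-1}c(n/s^2)\right)q^n.
\end{equation}
This is $\chi(s)s^2$ times the usual Hecke operator $T(s^2)$ in weight $-1/2$ with character $\chi$. The $T_s$ commute with one another and with $F\mapsto F^-$. Part (1) of Theorem \ref{mainthm} says that, modulo $\ell$, the operator $T_s$ multiplies $\sum b(n)q^n$ by $1+s$.

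The weakly holomorphic forms of weight $-1/2$ on $\mathrm{SL}_2(\Z)$ with the multiplier of $1/\eta$ are the functions $P(j)/\eta$ with $P$ a polynomial, and the Hecke operators preserve this space (see \cite{Atk68}). Since $j$ and $1/\eta$ have integer coefficients and leading coefficient $1$, the module
\[
\mathcal M:=\Z_{(\ell)}[j(24\tau)]\cdot f
\]
is stable under every $T_s$.

Next, set $\lambda:=(\ell^2-3)/2$. It is known that $f^-$ is congruent modulo $\ell$ to a form with integer coefficients in
\[
S:=S_{\lambda+1/2}(\Gamma_0(576),\chi);
\]
see \cite{ABR23} or \cite[Section 2]{AAT22}. Since $\lambda\equiv-1\pmod{\ell-1}$, the operator $\chi(s)s^2T(s^2)$ on $S$ reduces to $T_s$ modulo $\ell$. Therefore
\[
\T:=\F_\ell[T_s:s\nmid6\ell]\big/\{t:f^-|t\equiv0\!\!\pmod\ell\}
\]
is a finite ring. Let $\omega$ be the mod $\ell$ cyclotomic character. The following is a standard consequence of the work of Shimura and Deligne.

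\begin{proposition}\label{galois}
There are a finite Galois extension $E/\Q$, containing the $\ell$th roots of unity and unramified at all primes not dividing $6\ell$, and a class function $T$ from $G:=\mathrm{Gal}(E/\Q)$ to $\T$, such that $T(\Frob_s)=T_s$, $T(1)=2$, and
\begin{equation}\label{trace}
T(g)T(h)=T(gh)+\omega(h)T(gh^{-1})\qquad(g,h\in G).
\end{equation}
Moreover, for each homomorphism $\pi:\T\to\overline\F_\ell$ there is a semisimple representation $G\to\mathrm{GL}_2(\overline\F_\ell)$ with trace $\pi\circ T$ and determinant $\omega$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the ring generated by the operators $T(s^2)$ on $S$, tensored with $\Z_\ell$. It surjects onto $\T$. It is finite and free over $\Z_\ell$, and it is reduced because the $T(s^2)$ are commuting self-adjoint operators. Hence its homomorphisms to $\overline\Q_\ell$ embed it as a closed subring of a finite product of copies of $\overline\Q_\ell$.

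By the Shimura correspondence, each such homomorphism is the system of eigenvalues of a cusp form of weight $2\lambda$, trivial character, and level dividing a power of $6$. Twist the associated $\ell$-adic representation by $\chi$ and by the square of the cyclotomic character. The result is unramified at $s$, its trace at $\Frob_s$ is the image of $\chi(s)s^2T(s^2)$, and its determinant at $\Frob_s$ is $s^{2\lambda+3}\equiv s\pmod\ell$.

By the Chebotarev density theorem, the traces of these representations combine to give a continuous function with values in $\mathcal H$. Let $T$ be its image in $\T$. Then \eqref{trace} follows from the Cayley--Hamilton theorem. Each $\pi$ is the reduction of a homomorphism $\mathcal H\to\overline\Z_\ell$, and we take the semisimplified reduction of the corresponding representation. Finally, choose $E$ so that $T$, $\omega$, and these finitely many reductions factor through $G$.
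\end{proof}

For $t\in\T$, let $a_n(t)\in\F_\ell$ be the coefficient of $q^n$ in $f^-|t$. For $g\in G$ and $\epsilon\in\{\pm1\}$, define $W_e=W_e(g,\epsilon)\in\T$ by
\begin{equation}\label{W}
W_0=1,\qquad W_1=T(g)-\epsilon,\qquad W_{e+1}=T(g)W_e-\omega(g)W_{e-1}.
\end{equation}
If $\leg{-n}{s}=\epsilon$, then \eqref{hecke} and induction on $e$ give
\begin{equation}\label{extract}
\chi(s)^es^{2e}\,a_{s^{2e}n}(t)=a_n\bigl(t\,W_e(\Frob_s,\epsilon)\bigr)\qquad(t\in\T).
\end{equation}

Finally, we need a theorem of J. Bruinier and Ono, whose proof rests on the $q$-expansion principle.

\begin{theorem}[\cite{Bru99,BO03}]\label{bruinier}
Let $F=\sum c(n)q^n\in S_{\lambda+1/2}(\Gamma_0(N),\chi)$ have integer coefficients, let $s\nmid N\ell$ be prime, and let $\delta\in\{\pm1\}$. If $\ell\mid c(n)$ whenever $\leg ns=-\delta$, then
\[
(s-1)\,F|T(s^2)\equiv\delta\,\chi(s)\leg{(-1)^\lambda}{s}(s^\lambda+s^{\lambda-1})(s-1)\,F\pmod\ell.
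\]
\end{theorem}

\section{An Eisenstein quotient}\label{quotient}

\begin{proposition}\label{eis}
There is a ring homomorphism $\Eis:\T\to\F_\ell$ with $\Eis(T_s)=1+s$ for every prime $s\nmid6\ell$.
\end{proposition}

Let $A$ and $B$ be the reductions of $E_{\ell-1}$ and $E_{\ell+1}$ in the graded polynomial ring $\F_\ell[E_4,E_6]$. We recall from \cite{SD73} that $A$ and $B$ are coprime, that their $q$-expansions are $1$ and $E_2$, and that a homogeneous element is determined by its weight and its $q$-expansion.

Every $F\in\mathcal M$ can be written as
\begin{equation}\label{shape}
F(\tau/24)=\frac{u(\tau)}{\eta(\tau)\Delta(\tau)^r},
\end{equation}
where $r\geq0$ and $u\in\Z_{(\ell)}[E_4,E_6]$ has weight $12r$.

\begin{lemma}\label{hasse}
If $F$ is as in \eqref{shape} and $F^-\equiv0\pmod\ell$, then $A$ divides $u$ in $\F_\ell[E_4,E_6]$.
\end{lemma}

\begin{proof}
Let $\partial:=-24\,q\frac d{dq}$, which multiplies $q^{n/24}$ by $-n$. Define $u_i$ by
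\[
\partial^i\left(\frac u{\eta\Delta^r}\right)=\frac{u_i}{\eta\Delta^r}.
\]
Then $u_{i+1}=\partial u_i+(24r+1)E_2u_i$. By Ramanujan's differential equations, $u_i$ is a polynomial in $E_2,E_4,E_6$ over $\Z_{(\ell)}$ of weight $12r+2i$ and of degree at most $i$ in $E_2$. Up to terms of lower degree in $E_2$ we have $\partial(uE_2^i)=-(24r+2i)uE_2^{i+1}$. So the coefficient of $E_2^i$ in $u_i$ is $\kappa_iu$, where
\[
\kappa_0=1,\qquad\kappa_{i+1}=(1-2i)\kappa_i.
\]
Put $w:=(\ell+1)/2$. Then $\kappa_w=\pm1\cdot3\cdots(\ell-2)$ is prime to $\ell$.

Let $U_i\in\F_\ell[E_4,E_6]$ be obtained from $u_i$ by substituting $B/A$ for $E_2$ and multiplying by $A^i$. It is homogeneous of weight $12r+i(\ell+1)$, it has the same $q$-expansion as $u_i$ modulo $\ell$, and $U_i\equiv\kappa_iuB^i\pmod A$.

Since $(-n)^w\equiv\leg{-n}{\ell}(-n)\pmod\ell$, the hypothesis implies that $u_w$ and $u_1$ have the same $q$-expansion modulo $\ell$. Thus $U_w$ and $A^wU_1$ have the same $q$-expansion. They also have the same weight, because $(w-1)(\ell+1)=w(\ell-1)$, and so they are equal. It follows that $A$ divides $\kappa_wuB^w$, and hence $u$.
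\end{proof}

\begin{proof}[Proof of Proposition \ref{eis}]
For $F=\sum c(n)q^n\in\mathcal M$, consider the finite sum
\[
\Lambda(F):=\sum_{y\geq1}\chi(y)\,y^2\,c(-y^2).
\]
We have $\Lambda(f)=1$. The three terms of \eqref{hecke} contribute to $\Lambda(F|T_s)$, in order, the part of $\Lambda(F)$ with $s\mid y$, the part with $s\nmid y$, and $s\Lambda(F)$. Therefore
\begin{equation}\label{equivariant}
\Lambda(F|T_s)=(1+s)\Lambda(F).
\end{equation}

We claim that $F^-\equiv0\pmod\ell$ implies $\Lambda(F)\equiv0\pmod\ell$. Differentiating $\eta=\sum_{y\geq1}\chi(y)q^{y^2/24}$ gives
\[
E_2\,\eta=\sum_{y\geq1}\chi(y)\,y^2q^{y^2/24}.
\]
So, in the notation of \eqref{shape}, $\Lambda(F)$ is the constant term of $uE_2/\Delta^r$. By Lemma \ref{hasse} there is a form $v$ over $\Z_{(\ell)}$ of weight $12r-\ell+1$ whose $q$-expansion is congruent to that of $u$. Hence
\[
\frac{uE_2}{\Delta^r}\equiv\frac{vE_{\ell+1}}{\Delta^r}\pmod\ell.
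\]
The right side is a weakly holomorphic form of weight $2$ on $\mathrm{SL}_2(\Z)$, so its constant term is zero. This proves the claim.

Now let $t$ be an integral polynomial in the $T_s$ which vanishes in $\T$. Then $(f|t)^-=f^-|t\equiv0$, and so $\Lambda(f|t)\equiv0\pmod\ell$. By \eqref{equivariant}, $\Lambda(f|t)$ is the value of $t$ at $T_s=1+s$. Thus $\Eis$ is well defined.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof}

Let $\m$ be the kernel of $\Eis$. By the Chebotarev density theorem, $\Eis\circ T=1+\omega$. For an admissible pair $(k,\A)$, put
\[
x:=\prod_{s^e\parallel k}W_e(\Frob_s,\epsilon_s),\qquad
J(k,\A):=\{t\in\T:\ a_n(xt\T)=0\text{ for all }n\in\A\}.
\]
Then $J(k,\A)$ is an ideal of $\T$, and \eqref{extract} shows that
\begin{equation}\label{bx}
\chi(k)k^2\,a(k^2n)\equiv a_n(x)\pmod\ell\qquad(n\in\A).
\end{equation}
For $k=1$ the ideal is zero, and so it lies in $\m$. Since $\T$ is finite, we may fix an admissible pair for which $J:=J(k,\A)$ is maximal among the ideals of this form that lie in $\m$. We will show that $J=\m$. Write $R:=\T/J$, and let $R_\m$ be its localization at $\m$.

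\begin{lemma}\label{dichotomy}
Let $g\in G$, $\epsilon\in\{\pm1\}$, and $e\geq1$. Then $W:=W_e(g,\epsilon)$ is either a unit in $R$ or zero in $R_\m$.
\end{lemma}

\begin{proof}
Suppose that $W$ is nonzero in $R_\m$. Then the ideal $I:=\{t\in\T:tW\in J\}$ lies in $\m$. We have $I=\bigcap_{n\in\A}I_n$, where
\[
I_n:=\{t\in\T:a_n(xWt\T)=0\}.
\]
There are only finitely many distinct $I_n$, and $\m$ is prime, so $I_n\subseteq\m$ for some $n\in\A$.

This $n$ is coprime to $6\ell$, and it is not a square because $n\equiv23\pmod{24}$. Hence $\Q(\sqrt{-n})$ is ramified at a prime not dividing $6\ell$, and it is not contained in $E$. So there is a prime $s\nmid6\ell kn$ such that $\Frob_s$ is conjugate to $g$ and $\leg{-n}{s}=\epsilon$.

Let $(ks^e,\A')$ be the admissible pair obtained by adjoining the sign $\epsilon_s:=\epsilon$. Then $n\in\A'\subseteq\A$, and $J(ks^e,\A')=\bigcap_{n'\in\A'}I_{n'}$. Therefore
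\[
J\subseteq I\subseteq J(ks^e,\A')\subseteq I_n\subseteq\m.
\]
Maximality gives $I=J$. Thus $W$ is not a zero divisor in the finite ring $R$, and so it is a unit.
\end{proof}

\begin{lemma}\label{local}
The ring $R$ is local.
\end{lemma}

\begin{proof}
Let $\pi:R\to\overline\F_\ell$ be a homomorphism, and let $\rho$ be the representation attached to it by Proposition \ref{galois}. We must show that $\pi=\Eis$. By Lemma \ref{dichotomy},
\begin{equation}\label{star}
\Eis(W_e(g,\epsilon))\neq0\quad\Longrightarrow\quad\pi(W_e(g,\epsilon))\neq0.
\end{equation}
From \eqref{W} we have $\Eis(W_e(g,1))=\omega(g)^e$, so $\pi(W_e(g,1))$ never vanishes. Each formula below is likewise checked directly from \eqref{W}.

First let $\omega(g)=1$, and let $\alpha,\alpha^{-1}$ be the eigenvalues of $\rho(g)$. If $\alpha$ has even order, then after replacing $g$ by a power we have $\alpha=-1$. In that case
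\[
\pi(W_e(g,1))=(-1)^e(2e+1),
\]
which vanishes for $e=(\ell-1)/2$. If $\alpha$ has odd order $2e+1>1$, then this order is prime to $\ell$, and
\[
\pi(W_e(g,-1))=\alpha^e+\alpha^{e-1}+\dots+\alpha^{-e}=0,\qquad\Eis(W_e(g,-1))=2e+1\neq0.
\]
Both cases contradict \eqref{star}, so $\rho(\ker\omega)$ is an $\ell$-group. A normal $\ell$-subgroup acts trivially in a semisimple representation in characteristic $\ell$. Hence $\rho$ factors through $\omega$, and
\[
\rho\cong\omega^i\oplus\omega^{1-i}
\]
for some $i$. Assume for contradiction that $i\not\equiv0,1\pmod{\ell-1}$.

If $\gcd(2i-1,\ell-1)>1$, choose $g$ so that $y:=\omega(g)$ satisfies $y\neq1$ and $y^{2i-1}=1$. Both eigenvalues of $\rho(g)$ equal $\alpha:=y^i$, and $\alpha\neq1$ because $\alpha^2=y$. Then
\[
\pi(W_e(g,1))=\alpha^{e-1}\bigl((e+1)\alpha-e\bigr),
\]
and this vanishes for some $e\geq1$.

If $\gcd(2i-1,\ell-1)=1$, choose $g$ so that $y:=\omega(g)$ generates $\F_\ell^\times$. The eigenvalues $\alpha:=y^i$ and $\beta:=y^{1-i}$ are both different from $1$, and $\alpha/\beta$ generates $\F_\ell^\times$. Then
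\[
\pi(W_e(g,1))=\frac{\alpha^e(\alpha-1)-\beta^e(\beta-1)}{\alpha-\beta},
\]
and this also vanishes for some $e\geq1$.

We conclude that $\rho\cong1\oplus\omega$, and so $\pi=\Eis$.
\end{proof}

\begin{lemma}\label{reduced}
We have $T(g)=1+\omega(g)$ in $R$ for all $g\in G$. Consequently $J=\m$.
\end{lemma}

\begin{proof}
All identities in this proof are in $R$. By Lemmas \ref{dichotomy} and \ref{local}, an element $W_e(g,\epsilon)$ is zero as soon as it lies in $\m$. Applying this to $W_1(z,-1)=T(z)+1$, we find that
\begin{equation}\label{minus2}
T(z)=-1\qquad\text{whenever }\omega(z)=-2.
\end{equation}
For such a $z$ and any $h\in\ker\omega$, equation \eqref{trace} reads $-T(h)=T(zh)+T(zh^{-1})=-2$. Thus
\begin{equation}\label{plus1}
T(h)=2\qquad\text{whenever }\omega(h)=1.
\end{equation}

Choose $g_0\in G$ so that $y:=\omega(g_0)$ generates $\F_\ell^\times$. After replacing $g_0$ by a suitable $g_0^{\ell^j}$, we may assume that its order $N$ is prime to $\ell$. By Hensel's lemma,
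\[
X^2-T(g_0)X+y=(X-\alpha)(X-\beta)
\]
with $\alpha\equiv1$ and $\beta\equiv y\pmod\m$. By \eqref{trace} we have $T(g_0^i)=\alpha^i+\beta^i$ for all $i\geq0$. Comparing $i=N,N+1$ with $i=0,1$ gives $(\alpha^N-1)(\alpha-\beta)=0$. Since $\alpha-\beta$ and $1+\alpha+\dots+\alpha^{N-1}$ are units, we get $\alpha=1$. Hence $T(g_0)=1+y$.

Now fix $h\in\ker\omega$. By \eqref{trace}, the sequence $t_i:=T(hg_0^i)$ satisfies $t_{i+1}=(1+y)t_i-yt_{i-1}$. So $t_i=c+c'y^i$ for some $c,c'\in R$. Equation \eqref{plus1} gives $c+c'=2$. Choosing $i$ with $y^i=-2$ and using \eqref{minus2} gives $c-2c'=-1$. As $\ell\neq3$, it follows that $c=c'=1$. Every element of $G$ has the form $hg_0^i$, so the lemma follows.
\end{proof}

We can now finish the proof. By \eqref{bx}, the series $\sum b(n)q^n$ is congruent modulo $\ell$ to a nonzero constant times
\[
F:=\sum_{n\in\A}a_n(x)q^n.
\]
For $s\nmid6\ell k$, the operator $T_s$ commutes with restricting exponents to $\A$. Since $T_s-1-s\in J$, we have $F|T_s=(1+s)F$, which is (1).

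For $t\in\T$ and $n\in\A$ we have $a_n(xt)=\Eis(t)\,a_n(x)$, because $t-\Eis(t)\in J$. If $F$ were zero, this would give $1\in J$. Hence $F\neq0$.

To prove (2), suppose that $D_1,\dots,D_r$ are all the squarefree $D\in\A$ with $\ell\nmid b(D)$. Every element of $\A$ has the form $Dm^2$ with $D\in\A$ squarefree and $m$ coprime to $6\ell k$. So, by Corollary \ref{classnumbers}, $F$ is supported on the numbers $D_im^2$. Since $24kD_1\cdots D_r$ is prime to $\ell$, there is a prime $s$ with
\[
s\equiv-1\pmod{24kD_1\cdots D_r},\qquad s\equiv2\pmod\ell.
\]
Then $\leg{-D_i}{s}=-1$ for each $i$, and so the coefficients of $F$ vanish whenever $\leg{-n}{s}=1$.

The series $F$ is obtained from $f^-$ by Hecke operators and by quadratic twists at primes dividing $k$. It is therefore the reduction of a cusp form with integer coefficients, weight $\lambda+1/2$, character $\chi$, and level dividing a power of $6k$. As $\lambda$ is odd, Theorem \ref{bruinier} with $\delta=-\leg{-1}{s}$ gives $F|T_s=-(1+s)F$. Together with (1), this gives $6F=0$, a contradiction. \qed

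\section{Congruences and incongruences}\label{apps}

On the progressions of Theorem \ref{mainthm}, Chebotarev conditions are replaced by congruence conditions. These conditions tell us where divisibility fails as well as where it holds.

\begin{corollary}
Let $\ell$ and $(k,\A)$ be as in Theorem \ref{mainthm}, and let $D\in\A$ be any of the infinitely many squarefree integers with $\ell\nmid b(D)$.
\begin{enumerate}
\item For every prime $s\equiv-2\pmod\ell$ not dividing $6k$, and every $n\in\A$ with $\leg{-n}{s}=-1$,
\[
p\left(\frac{k^2s^2n+1}{24}\right)\equiv0\pmod\ell.
\]
\item Let $m$ be squarefree and coprime to $6\ell kD$. Then $\ell$ divides $p\left(\frac{Dk^2m^2+1}{24}\right)$ if and only if $m$ has a prime factor $s\equiv-2\pmod\ell$ that is inert in $\Q(\sqrt{-D})$.
\item Let $r\not\equiv0\pmod\ell$. If $m$ is coprime to $k$, every prime factor of $m$ is $1$ modulo $12D$, and $rm\equiv b(D)\pmod\ell$, then
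\[
p\left(\frac{Dk^2m^2+1}{24}\right)\equiv r\pmod\ell.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the formula for $x_1$ in the proof of Corollary \ref{classnumbers}. In the product for $H(Dm^2)/H(D)$, a power $s^e$ of a split prime contributes $s^e$, and an inert prime dividing $m$ exactly once contributes $s+2$. This gives (2) and (3).
\end{proof}

In particular, for every $\ell\geq5$, each nonzero residue of $p(n)$ modulo $\ell$ is attained at all large primes $m$ in a single arithmetic progression. We close this section by checking that one cannot avoid passing to subprogressions.

\begin{proposition}\label{onlythree}
Let $\ell\geq5$ be prime. Congruences of the form \eqref{atkin} hold for all primes $s\nmid6\ell$ if and only if $\ell\in\{5,7,13\}$. For these three primes, Theorem \ref{mainthm} holds with $k=1$.
\end{proposition}

\begin{proof}
For $\ell\in\{5,7,13\}$, Atkin's theorem says that every $T_s$ is a scalar in $\T$. By Proposition \ref{eis} we then have $\T=\F_\ell$ and $\m=0$, so we may take $k=1$ in Section \ref{proof}.

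Conversely, suppose that $\ell\geq7$ and that $f^-|T_5\equiv\gamma f^-\pmod\ell$ for some integer $\gamma$. The form $f|T_5-\gamma f$ has leading term $-\frac15q^{-25}$. So it can be written as in \eqref{shape} with $r=1$ and $u\not\equiv0\pmod\ell$. By Lemma \ref{hasse}, $u/A$ is a nonzero element of $\F_\ell[E_4,E_6]$ of weight $13-\ell$. There are no such elements of negative weight or of weight $2$, so $\ell\in\{7,13\}$.
\end{proof}

\section{Concluding remarks}\label{conc}

Theorem \ref{mainthm} is an existence theorem. The integer $k$ is built from primes supplied by the Chebotarev density theorem, and we have not estimated its size. It would be interesting to know how small it can be, and whether generalized Frobenius partitions, whose generating functions also have weight $-1/2$, satisfy a similar theorem.

Our results fall short of the main open questions on the distribution of $p(n)$. They determine $b(n)$ modulo $\ell$ within each square class, but they do not show that $\ell\nmid b(D)$ for a positive proportion of $D$. They also say nothing modulo $2$ or $3$. Both of these primes split in every field $\Q(\sqrt{1-24n})$ with $n\geq1$, so there is no analogue of the series $f^-$.

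\end{document}
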